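# Degrees of Freedom of Large Multi-cell Networks With No CSIT: Blind Beamforming Is Optimal per Cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a $K$-cell block-fading network with no instantaneous channel state information at the transmitters (CSIT). The interfering links of each user are random elements of a known linear space of matrices, which may describe delay spread, Doppler spread or spatial correlation. For every such structure, we prove that Gaussian beamforming with inter-cell interference treated as noise comes within a total of $2N\sqrt K$ degrees of freedom (DoF) of every achievable tuple of cell rates, where $N$ is the number of antennas per base station. The bound covers all codes and is uniform in the coherence time, so beamforming attains the optimal DoF per cell as $K$ grows. For the single-antenna wide-band uplink, we find this value in closed form for any number of users per cell. We also obtain it for multi-antenna settings, cooperating transmitters, the downlink and doubly dispersive channels. The converse rests on an entropy inequality that we derive from Yau's solution of the complex Monge–Ampère equation.

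## I. Introduction

Blind interference alignment confines inter-cell interference (ICI) to a small subspace without knowledge of any channel coefficient. It uses structural differences between desired and interfering links, which can be of three kinds:

- *Delay:* the impulse responses occupy different sets of taps.
- *Doppler:* the links vary in time at different rates.
- *Space:* the links occupy different antenna subspaces.

With perfect global CSIT, the sum-DoF grows linearly with the number $K$ of cells [1], [2]. Linear growth survives without CSIT under suitable coherence patterns [3] or propagation delays [4]. Lee [5] showed that it also survives when the desired links have $L_{\rm D}$ taps and the ICI links have $L_{\rm I}<L_{\rm D}$ taps; see also [6]. Jeon, Lee and Tandon [7] extended this to the multi-cell multiple access channel (MAC) with inter-symbol interference (ISI). With enough users and $L_{\rm D}\ge 2L_{\rm I}$, they achieved $1-L_{\rm I}/L_{\rm D}$ DoF per cell. They gave no converse, and they left the downlink and the multi-antenna case open.

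The standard converse methods do not show whether such schemes are optimal. Arguments by statistical equivalence [8], [9] require desired and interfering links of the same kind, which excludes the source of the gain. The aligned image sets method of Davoodi and Jafar [10] requires the coefficients of different time slots to have a bounded joint density, which corresponds to coherence time one [11]. An ISI link repeats the same few coefficients throughout a block.

We give a converse for an arbitrary linear structure of the ICI links. Theorem 1 implies
$$
d_\Sigma^{\rm BF}\le d_\Sigma\le d_\Sigma^{\rm BF}+2N\sqrt K ,
$$
where $d_\Sigma$ is the sum-DoF over all codes, and $d_\Sigma^{\rm BF}$ is the sum-DoF of Gaussian beamforming with ICI treated as noise. Thus lattice codes, rate splitting and interference decoding add only a vanishing number of DoF per cell. For the single-antenna MAC with ISI and $U$ users per cell, Theorem 2 gives
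$$
\frac{d_\Sigma}{K}\longrightarrow\max_{M\ge1}\frac{\min\{UM,\Delta\}}{M+L_{\rm I}-1+\min\{UM,\Delta\}},\qquad \Delta=(L_{\rm D}-L_{\rm I})^+,
$$
as $K$ and the coherence time grow. This shows exactly when the scheme of [7] is optimal per cell, and improves on it otherwise.

The proof bounds the entropy of the ICI from below by a determinant formed from the *posterior* covariances of the inputs. This inequality is an entropic relative of the endpoint multilinear Kakeya theorems of Guth [12] and Zhang [13]. We deduce it from Yau's theorem [14]. The device of solving a Monge–Ampère equation and comparing a trace with a determinant follows Serre [15], and using Yau's theorem to place mass where it is needed goes back to Demailly [16]. For recent applications of Monge–Ampère equations to Kakeya and joints problems, see [17] and its references. We then reveal the outputs of a few base stations (BSs) until the posterior covariances stabilize, in the manner of the conditioning arguments in [18], [19].

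*Notation.* Logarithms are natural, $\preceq$ is the positive semidefinite order, and $(x)^+=\max\{x,0\}$. We use two standard inequalities. For $\mathbf S,\mathbf Y,\mathbf Z\succeq0$ and $\mathbf X\succ0$,
$$
\Big(\sum_j a_j\mathbf A_j\Big)\mathbf S\Big(\sum_j a_j\mathbf A_j\Big)^H\preceq\Big(\sum_j|a_j|^2\Big)\sum_j\mathbf A_j\mathbf S\mathbf A_j^H,\tag{1}
$$
$$
\log\det(\mathbf X+\mathbf Y+\mathbf Z)+\log\det\mathbf X\le\log\det(\mathbf X+\mathbf Y)+\log\det(\mathbf X+\mathbf Z).\tag{2}
$$

## II. System Model

There are $K\ge2$ cells. Cell $k$ has a finite set $\mathcal U_k$ of users, and $\mathcal U$ is the set of all users. In fading block $t$, user $v$ sends a vector $\mathbf x_v[t]$, and BS $k$ receives
$$
\mathbf y_k[t]=\sum_{v\in\mathcal U_k}\mathbf B_v[t]\mathbf x_v[t]+\sum_{v\notin\mathcal U_k}\sum_j g_{k,v,j}[t]\,\mathbf A_{v,j}\mathbf x_v[t]+\mathbf z_k[t]\in\mathbb C^m,\tag{3}
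$$
where $\mathbf z_k[t]\sim\mathcal{CN}(0,\mathbf I_m)$. For $N$ antennas and blocks of $T$ time slots, $m=NT$.

The finitely many matrices $\mathbf A_{v,j}$ are fixed, known and arbitrary. They describe the structure of the ICI links of user $v$, which is the same toward all other cells. For an ISI channel, they are delay operators.

Write $\mathbf g_k[t]$ for the vector of ICI coefficients at BS $k$, and $\mathcal B_k[t]=(\mathbf B_v[t])_{v\in\mathcal U_k}$. We assume the following.

- **(A1)** All the $\mathcal B_k[t]$, $\mathbf g_k[t]$ and $\mathbf z_k[t]$ are mutually independent and have finite second moments. Their laws do not depend on $t$.
- **(A2)** $\mathbf g_k[t]$ has a density. For some $\kappa\ge1$, the conditional density of each entry given the others is at most $\kappa/\pi$.

The laws may depend on $k$, so unequal path losses and correlated coefficients are allowed.

A code spans $n$ blocks. Each user maps an independent uniform message to its inputs, without CSIT and subject to $\frac1n\sum_t\mathbb E\|\mathbf x_v[t]\|^2\le P$. Let $W_k$ be the collection of messages of cell $k$, and let $R_k$ be their total rate per block. Our converse allows the users of a cell to encode $W_k$ jointly, and allows the BSs to know all channel realizations. In our schemes, BS $k$ needs to know only its desired links.

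**Definition 1 (Sum-DoF).** Let $C_\Sigma(P)$ be the supremum of $\sum_kR_k$ over rates achievable with vanishing error probability. For blocks of $T$ slots,
$$
d_\Sigma=\limsup_{P\to\infty}\frac{C_\Sigma(P)}{T\log P}.
$$

**Definition 2 (Beamforming strategy).** A beamforming strategy is a random tuple $\mathbf S=(\mathbf S_v)_{v\in\mathcal U}$ of covariance matrices, independent of the channels, with $\mathbb E\operatorname{tr}\mathbf S_v\le P$. Its randomness represents time sharing. Put
$$
\mathbf Q(\mathbf S)=\mathbf I_m+\sum_{v\in\mathcal U}\sum_j\mathbf A_{v,j}\mathbf S_v\mathbf A_{v,j}^H,
$$
$$
r_k(\mathbf S,\mathcal B_k)=\log\det\Big(\mathbf Q(\mathbf S)+\sum_{v\in\mathcal U_k}\mathbf B_v\mathbf S_v\mathbf B_v^H\Big)-\log\det\mathbf Q(\mathbf S),
$$
and $R_k^{\rm BF}=\mathbb E\,r_k(\mathbf S,\mathcal B_k)\ge0$.

## III. Measuring Interference by Posterior Covariances

This section illustrates the idea of the converse. It is not used in the proofs.

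**Example 1 (Two users per cell).** Let $N=1$, $L_{\rm D}=4$, $L_{\rm I}=2$ and $K\ge3$. Each user sends one Gaussian symbol of power $P$ in the first of four slots. Suppose that a BS knows the symbols of its own cell.

The BS sees $2(K-1)$ interfering symbols in two slots and cannot determine any of them. Their prior and posterior variances are both of order $P$. With either choice, $\log\det\mathbf Q\approx2\log P$, which matches the two dimensions that the ICI occupies.

Now let only one interferer be active, so that the ICI occupies one dimension. The prior variance still gives $\log\det\mathbf Q\approx2\log P$. The BS can estimate the symbol to within the noise level, so the posterior variance gives $\log\det\mathbf Q=O(1)$.

In both cases, the entropy of the ICI lies between the posterior and prior values of $\log\det\mathbf Q$. We will show that this holds for every code. When the two values differ, revealing the output of that BS lowers $\log\det\mathbf Q$ for the whole network. A large drop can happen only a few times.

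**Remark 1 (The linear case).** If a matrix has maximal rank in a linear space of complex matrices, then every member of the space maps its kernel into its range [20]. So for a linear scheme, any input direction that a BS cannot resolve occupies its received space through *every* $\mathbf A_{v,j}$. Lemma 1 below is a counterpart of this fact for arbitrary input distributions.

## IV. Main Result

**Theorem 1.** *Consider the network (3) under (A1) and (A2). There is a constant $c$, depending on the network but not on $P$, with the following properties.*

1. *For every beamforming strategy, the cell rates $(R_k^{\rm BF}-c)^+$ are simultaneously achievable by treating ICI as noise.*
2. *For every achievable $(R_1,\dots,R_K)$, there is a beamforming strategy such that*
$$
\sum_{k=1}^K\big(R_k-R_k^{\rm BF}\big)^+\le2\sqrt K\,m\log(1+P)+c.\tag{4}
$$

*Proof.* Throughout, $O(1)$ denotes a quantity bounded independently of $P$, $n$ and the code.

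**Transmission strategy:** Draw a public i.i.d. sequence $\mathbf S[t]$, and let user $v$ use a random codebook with entries distributed as $\mathcal{CN}(0,\mathbf S_v[t])$. Given $\mathbf S[t]$, the ICI plus noise at BS $k$ has mean zero and is independent of the desired inputs and links. By (1), its covariance is at most $(1+\mathbb E\|\mathbf g_k\|^2)\mathbf Q(\mathbf S[t])$.

For Gaussian inputs, Gaussian noise is the worst additive noise of a given covariance [21]. Joint decoding within cell $k$ therefore supports a sum rate of at least $R_k^{\rm BF}-m\log(1+\mathbb E\|\mathbf g_k\|^2)$. This proves part 1.

**Side information:** For part 2, let $\mathcal H_k=(\mathcal B_k[t],\mathbf g_k[t])_{t\le n}$, and let $O_k=(\mathcal H_k,\mathbf y_k^n)$ be the observation of BS $k$. The channels into other BSs are independent of $(W_k,O_k)$. By Fano's inequality, we can fix $n$ and a code with
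$$
H(W_k)\ge n(R_k-1),\qquad H(W_k\mid O_k)\le n\qquad\text{for all }k.\tag{5}
$$
For a set $\mathcal J$ of cells, define
$$
G_{\mathcal J}=(W_k,O_k)_{k\in\mathcal J},\qquad \mathbf S_v^{\mathcal J}[t]=\operatorname{Cov}(\mathbf x_v[t]\mid G_{\mathcal J}),
$$
$$
q(\mathcal J)=\sum_{t=1}^n\mathbb E\log\det\mathbf Q(\mathbf S^{\mathcal J}[t])\ge0 .
$$
There is a positive $\Lambda=m\log(1+P)+O(1)$ such that, for all $\mathcal J$,
$$
q(\emptyset)\le n\Lambda,\qquad \sum_{k=1}^KI(W_k;G_{\mathcal J})\le|\mathcal J|\,n\Lambda.\tag{6}
$$
The first bound follows from the power constraint and Jensen's inequality. For the second, independence of the messages gives
$$
\sum_kI(W_k;G_{\mathcal J})\le I(W_1,\dots,W_K;G_{\mathcal J})\le\sum_{k\in\mathcal J}\Big(H(W_k\mid O_k)+\sum_t\big[h(\mathbf y_k[t])-h(\mathbf z_k[t])\big]\Big).
$$
Now use (5) and the Gaussian upper bound on entropy.

**Choice of the revealed cells:** Let $\mathcal J$ minimize $q(\mathcal J)+|\mathcal J|\,n\Lambda/\sqrt K$. Comparing with $\emptyset$ and with $\mathcal J\cup\{k\}$ gives
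$$
|\mathcal J|\le\sqrt K,\qquad q(\mathcal J)-q(\mathcal J\cup\{k\})\le\frac{n\Lambda}{\sqrt K}\quad\text{for all }k\notin\mathcal J.\tag{7}
$$
Take the beamforming strategy whose law is that of $\mathbf S^{\mathcal J}[t]$ with $t$ uniform on $\{1,\dots,n\}$. It meets the power constraint, because $\mathbb E\operatorname{tr}\mathbf S_v^{\mathcal J}[t]\le\mathbb E\|\mathbf x_v[t]\|^2$.

**Upper bound on the received entropy:** Fix $k\notin\mathcal J$. The channels $\mathcal H_k$ are independent of the pair consisting of all messages and $G_{\mathcal J}$. Conditioning on them therefore leaves $\mathbf S^{\mathcal J}[t]$ unchanged.

The covariance of a sum of $|\mathcal U|$ vectors is at most $|\mathcal U|$ times the sum of their covariances. Together with (1), this gives
$$
\operatorname{Cov}(\mathbf y_k[t]\mid G_{\mathcal J},\mathcal H_k)\preceq|\mathcal U|\big(1+\|\mathbf g_k[t]\|^2\big)\Big(\mathbf Q(\mathbf S^{\mathcal J}[t])+\sum_{v\in\mathcal U_k}\mathbf B_v[t]\mathbf S_v^{\mathcal J}[t]\mathbf B_v[t]^H\Big).
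$$
Since $\mathcal B_k[t]$ is independent of $\mathbf S^{\mathcal J}[t]$, the Gaussian upper bound yields
$$
h(\mathbf y_k^n\mid G_{\mathcal J},\mathcal H_k)\le nR_k^{\rm BF}+q(\mathcal J)+nO(1).\tag{8}
$$

**Lower bound on the interference entropy:** This step uses the following inequality.

**Lemma 1.** *Let $\mathbf x$, $\mathbf g\in\mathbb C^p$ and $\mathbf z\sim\mathcal{CN}(0,\mathbf I_m)$ be independent. Suppose that $\mathbf x$ takes finitely many values, and that $\mathbf g$ has a finite second moment and satisfies (A2). For arbitrary matrices $\mathbf A_j$ and an arbitrary function $\mathbf b$, let*
$$
\mathbf y=\sum_{j=1}^pg_j\mathbf A_j\mathbf x+\mathbf b(\mathbf x)+\mathbf z.
$$
*Then, with $\nu=p+m$,*
$$
h(\mathbf g,\mathbf y)\ge\mathbb E\log\det\Big(\mathbf I_m+\sum_j\mathbf A_j\operatorname{Cov}(\mathbf x\mid\mathbf g,\mathbf y)\mathbf A_j^H\Big)-\log\frac{\nu!\,\kappa^\nu}{\pi^\nu}.
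$$

*Proof.* See Appendix A. ∎

Let $\mathcal F_t$ consist of all the variables in $G_{\mathcal J\cup\{k\}}$ except $\mathbf g_k[t]$ and $\mathbf y_k[t]$. By the chain rule, and because conditioning reduces entropy,
$$
h(\mathbf y_k^n\mid G_{\mathcal J},\mathcal H_k,W_k)\ge\sum_t h(\mathbf y_k[t]\mid\mathcal F_t,\mathbf g_k[t])=\sum_t\big[h(\mathbf g_k[t],\mathbf y_k[t]\mid\mathcal F_t)-h(\mathbf g_k[t])\big].
$$
Given $\mathcal F_t$, the pair $(\mathbf g_k[t],\mathbf z_k[t])$ keeps its law and is independent of the inputs. We may therefore apply Lemma 1 conditionally on $\mathcal F_t$, with $\mathbf x$ the stacked inputs of block $t$ and $\mathbf b(\mathbf x)$ the desired signal.

The posterior covariance in the lemma is then conditioned on exactly $G_{\mathcal J\cup\{k\}}$. The sum in the lemma runs over $v\notin\mathcal U_k$. The remaining terms of $\mathbf Q$ vanish, because $W_k$ determines the inputs of cell $k$. Hence
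$$
h(\mathbf y_k^n\mid G_{\mathcal J},\mathcal H_k,W_k)\ge q(\mathcal J\cup\{k\})-nO(1).\tag{9}
$$

**Rate calculation:** For $k\notin\mathcal J$, the information $I(W_k;O_k\mid G_{\mathcal J})$ is the difference of the left sides of (8) and (9). By (5),
$$
H(W_k)\le I(W_k;G_{\mathcal J})+I(W_k;O_k\mid G_{\mathcal J})+n.
$$
Using (7), we obtain
$$
(R_k-R_k^{\rm BF})^+\le\frac1nI(W_k;G_{\mathcal J})+\frac{\Lambda}{\sqrt K}+O(1).
$$
This also holds for $k\in\mathcal J$, since then $H(W_k)=I(W_k;G_{\mathcal J})$. Summing over $k$ and using (6) and (7) gives $2\sqrt K\Lambda+O(1)$, which is (4). ∎

Theorem 1 reduces the DoF per cell to an optimization over covariance matrices. We now solve that optimization for the MAC with ISI.

Each BS has $N$ antennas, and each cell has $U$ single-antenna users with power $P$ per slot. The ICI links have taps at the delays $\mathcal I=\{\tau,\dots,\tau+L_{\rm I}-1\}$, where $L_{\rm I}\ge1$. The desired links have taps on a set $\mathcal D$ with $\mathcal D\cup\mathcal I=\{0,\dots,L-1\}$. Thus $\Delta=L-L_{\rm I}$ delays belong only to the desired links.

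All tap coefficients are independent, with bounded densities and finite second moments. They are redrawn independently every $T\ge2L$ received samples. The symmetric setting of [7] is $N=1$, $\tau=0$ and $\Delta=(L_{\rm D}-L_{\rm I})^+$. A positive $\tau$ represents a propagation delay of the ICI.

**Theorem 2.** *Define, with $M$ ranging over the positive integers,*
$$
d=\max_{M}\frac{\min\{UM,N\Delta\}}{M+L_{\rm I}-1+\min\{UM/N,\Delta\}}.\tag{10}
$$
*Then*
$$
d_\Sigma\le\Big(1+\frac LT\Big)Kd+2N\sqrt K.\tag{11}
$$
*If $N$ divides $U$, or if $U\ge N\Delta$, then also $d_\Sigma\ge(1-2L/T)Kd$. In these cases $d_\Sigma/K\to d$ as $K,T\to\infty$, at any relative speed.*

*Proof.* **Received signal representation:** A block depends on $T'=T+L-1$ consecutive samples of each user. Take these samples as $\mathbf x_v[t]$. Each sample appears in at most two blocks, so every code for the ISI channel gives a code for (3) with power at most $2TP$.

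Let $\mathbf D$ be the cyclic shift on $\mathbb C^{T'}$, and let $\boldsymbol\Pi$ retain the last $T$ coordinates. On these coordinates, cyclic and linear convolution agree. The matrices $\mathbf A_{v,j}$ are therefore $\mathbf e_a\otimes\boldsymbol\Pi\mathbf D^\ell$, where $\ell\in\mathcal I$ and $\mathbf e_a$ ranges over the standard basis of $\mathbb C^N$. With $\mathbf S_0=\sum_v\mathbf S_v$,
$$
\mathbf Q(\mathbf S)=\mathbf I_N\otimes\boldsymbol\Pi\mathbf Q_0\boldsymbol\Pi^H,\qquad \mathbf Q_0=\mathbf I_{T'}+\sum_{\ell\in\mathcal I}\mathbf D^\ell\mathbf S_0\mathbf D^{-\ell}.
$$
Let $\mathbf H(z)$ be the $N\times U$ polynomial matrix of the desired links of cell $k$. Write $\mathbf H(\mathbf D)$ for the block matrix obtained by substituting $\mathbf D$ in each entry.

The quantity $r_k$ is a Gaussian mutual information. Dropping $\boldsymbol\Pi$ and replacing each desired input covariance by $\mathbf S_0$ can only increase it. Hence
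$$
r_k\le f(\mathbf H,\mathbf S_0):=\log\det\Big(\mathbf I+(\mathbf I_N\otimes\mathbf Q_0^{-1})\,\mathbf H(\mathbf D)(\mathbf I_U\otimes\mathbf S_0)\mathbf H(\mathbf D)^H\Big).
$$

**Lemma 2.** *For every $\mathbf H(z)$ of degree less than $L$, there is a finite $c(\mathbf H)$ such that, for all $\mathbf S_0\succeq0$,*
$$
f(\mathbf H,\mathbf S_0)\le dT'\log(1+\operatorname{tr}\mathbf S_0)+c(\mathbf H).
$$

*Proof.* See Appendix B. ∎

**Sum-DoF upper bound:** Take the least such $c(\mathbf H)$, which is measurable as a supremum of continuous functions. Fix $\lambda>0$. When $c(\mathbf H)>\lambda$, use instead the trivial bound
$$
f\le NT'\log(1+\operatorname{tr}\mathbf S_0)+NT'\log(1+\|\mathbf H(\mathbf D)\|^2).
$$
Independence of $\mathbf H$ and $\mathbf S_0$ and Jensen's inequality give, for every strategy,
$$
R_k^{\rm BF}\le\big(d+N\Pr[c(\mathbf H)>\lambda]\big)T'\log(1+P)+\lambda+O(1).
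$$
Insert this in (4) with $m=NT$. Letting $P\to\infty$ and then $\lambda\to\infty$ proves (11).

**Burst transmission:** We adapt the guard-interval idea of [5], [7]. We may assume $\Delta\ge1$. If $U\ge N\Delta$, keep only $N\Delta$ users per cell, which leaves $d$ unchanged. So assume that $N$ divides $U$.

Let $M\le\Delta$ attain the maximum in (10). Write the integer $V=\min\{UM/N,\Delta\}$ as $V_1+V_2$, with $0\le V_1\le\tau$ and $0\le V_2\le\Delta-\tau$. Every user sends a burst of $M$ symbols at the start of each period of $T_{\rm p}=M+L_{\rm I}-1+V$ slots. We use only bursts whose responses end within the block. There are at least $(T-2L)/T_{\rm p}$ of them.

Measured from the start of a burst, its ICI lies in the *zone* $\{\tau,\dots,\tau+L_{\rm I}+M-2\}$. The $V_1$ slots before the zone and the $V_2$ slots after it are free of all ICI. Different bursts have disjoint sets of free slots.

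**Decodability:** We claim that the map from the symbols of a cell to the free samples of its BS is almost surely onto. Its minors are polynomials in the desired taps, so it suffices to exhibit one choice of taps for which this holds.

Connect $U/N$ users to each antenna, and to no other antenna. At each antenna, cut the $V$ free slots of a burst, in time order, into at most $U/N$ consecutive groups of size at most $M$. Assign each group to a different user.

Suppose a user's group has $j_1$ slots before the zone and $j_2$ slots after it. Use only its first $j_1$ and last $j_2$ symbols. If $j_1>0$, give it a unit tap that carries the first $j_1$ symbols to the earlier slots. If $j_2>0$, give it a unit tap that carries the last $j_2$ symbols to the later slots. Set all other taps to zero.

These unit taps lie in $\{0,\dots,L-1\}\setminus\mathcal I\subseteq\mathcal D$. If both are present, the group adjoins the zone on both sides, and the second copy of each symbol falls inside the zone. The map from used symbols to free samples is thus a permutation, which proves the claim.

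Each cell therefore has an ICI-free MAC with $NV$ DoF per burst. Since $NV/T_{\rm p}=d$, the lower bound follows. ∎

Because the converse allows joint encoding within a cell, Theorem 2 also covers multi-antenna users, with $U$ the total number of transmit antennas in a cell.

**Corollary 1 (Symmetric ISI).** *Let $\tau=0$ and $L_{\rm D}>L_{\rm I}$. As $K,T\to\infty$,*
$$
\frac{d_\Sigma}{K}\to N\Big(1-\frac{L_{\rm I}}{L_{\rm D}}\Big)\quad\text{if }U\ge N(L_{\rm D}-L_{\rm I}),
\qquad
\frac{d_\Sigma}{K}\to\frac{N(L_{\rm D}-L_{\rm I})}{2L_{\rm D}-L_{\rm I}-1}\quad\text{if }U=N.
$$

*Proof.* The maximum in (10) is attained at $M=1$ and at $M=\Delta$, respectively. ∎

**Remark 2 (Comparison with [5] and [7]).** Let $N=1$, $\tau=0$, $\Delta\ge1$ and $M_0=\max\{\lfloor\Delta/U\rfloor,1\}$. The scheme of [7, Theorem 1] achieves
$$
\frac{\min\{UM_0,\Delta\}}{\max\{\Delta+M_0,L_{\rm I}\}+L_{\rm I}-1}
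$$
DoF per cell. This equals $d$ exactly when $\Delta+M_0\ge L_{\rm I}$ and either $U$ divides $\Delta$ or $U\ge\Delta$. Otherwise the term $M=M_0$ of (10) is already larger. For $U=1$, this shows that the scheme of [5] is optimal per cell when $2\Delta\ge L_{\rm I}$.

For the delayed ICI of [7, Example 2], the optimum is $3/5$, compared with the $3/7$ achieved there. In [7, Example 3], where residual ICI is treated as noise, the ICI can be avoided entirely and the optimum is $3/7$.

## V. Discussions

### A. Effect of Transmitter Cooperation

**Corollary 2.** *Suppose that the second sum in (3) runs over all $v\in\mathcal U$, so that each desired link also has a random component of the ICI form. Then (4) holds even if every transmitter knows every message. In particular, if $\mathcal I\subseteq\mathcal D$, then (11) holds under full transmitter cooperation.*

*Proof.* The restriction on the encoders was used only in (9), to show that the terms of $\mathbf Q$ with $v\in\mathcal U_k$ vanish. Now Lemma 1 supplies those terms directly. In (8), treat the two parts of each desired link as separate summands.

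For the ISI channel, move the desired taps with delays in $\mathcal I$ into $\mathbf g_k$. Lemma 2 applies to the remaining taps, since it holds for every $\mathbf H$. ∎

Under this condition, sharing all messages across the network adds no DoF per cell in the limit.

### B. The Downlink

**Corollary 3.** *Consider the downlink with the tap structure of Theorem 2. Each BS has $N_{\rm t}$ antennas and serves any number of single-antenna users, whose channels are independent and are identically distributed within a cell. As $K,T\to\infty$, the DoF per cell tends to (10) with $U=N_{\rm t}$ and $N=1$.*

*Proof.* One user in a cell can run the decoders of all users of that cell, with the same error probabilities. The sum capacity is therefore that of the network with one user per cell. Apply Theorem 2, with the BS antennas as jointly encoding users. ∎

For single-antenna BSs and $\Delta\ge1$, the limit is $\Delta/(2\Delta+L_{\rm I}-1)\le1/2$, however many users there are. The uplink value $1-L_{\rm I}/L_{\rm D}$ can be arbitrarily close to one. Hence the uplink–downlink duality suggested in the conclusion of [7] fails without CSIT.

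### C. Effect of Doppler Spread

Let $N=1$. On $\mathbb C^T$, let $\mathbf D$ be the cyclic shift, and let $\boldsymbol\Phi$ be the shift by one discrete Fourier frequency. Suppose that each desired link is a random combination of the operators $\mathbf D^\ell\boldsymbol\Phi^i$ with $0\le\ell<L_{\rm D}$ and $0\le i<F_{\rm D}$. The ICI links have the same form with ranges $L_{\rm I}\le L_{\rm D}$ and $F_{\rm I}\le F_{\rm D}$. The coefficients are independent, with bounded densities and finite second moments.

**Corollary 4.** *If $L_{\rm D}F_{\rm D}$ divides $T$ and $U\ge L_{\rm D}F_{\rm D}$, then*
$$
K\theta\le d_\Sigma\le K\theta+2\sqrt K,\qquad\theta=1-\frac{L_{\rm I}F_{\rm I}}{L_{\rm D}F_{\rm D}}.
$$

*Proof.* With $\mathbf S_0=\sum_v\mathbf S_v$, put
$$
w(a,b)=\log\det\Big(\mathbf I+\sum_{0\le\ell<a,\ 0\le i<b}\mathbf D^\ell\boldsymbol\Phi^i\mathbf S_0(\mathbf D^\ell\boldsymbol\Phi^i)^H\Big).
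$$
The operators $\mathbf D$ and $\boldsymbol\Phi$ commute up to a phase. By (2), $w$ is therefore concave in each argument, and it vanishes when either argument is zero. Hence $w(L_{\rm I},F_{\rm I})\ge(1-\theta)\,w(L_{\rm D},F_{\rm D})$. By (1),
$$
R_k^{\rm BF}\le\mathbb E\big[w(L_{\rm D},F_{\rm D})-w(L_{\rm I},F_{\rm I})\big]+O(1)\le\theta T\log(1+P)+O(1).
$$
Theorem 1 gives the upper bound.

For the lower bound, let all users transmit in the space $\mathcal X$ of vectors that are supported on multiples of $L_{\rm D}$ and have period $T/F_{\rm D}$. Its dimension is $T/(L_{\rm D}F_{\rm D})$. The $L_{\rm D}F_{\rm D}$ spaces $\mathbf D^\ell\boldsymbol\Phi^i\mathcal X$ are mutually orthogonal, and the ICI lies in $L_{\rm I}F_{\rm I}$ of them. The desired signals fill the remaining spaces when each is assigned its own user with a single unit tap. By the polynomial argument of Theorem 2, their projections fill these spaces almost surely. ∎

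## VI. Conclusion

We proved that, in a large network without CSIT whose users each have a common ICI structure toward all other cells, Gaussian beamforming with ICI treated as noise attains the optimal DoF per cell. This determines the DoF per cell of the symmetric wide-band MAC of [7] and of its downlink. It does the same for the multi-antenna uplink when $N$ divides $U$ or $U\ge N\Delta$.

Three questions remain open. Some additive term is needed in (4), as time division shows when desired and interfering links are alike, but we do not know whether it must grow with $K$. The exact multi-antenna value is not determined for the remaining pairs $(U,N)$. Finally, the constant $c$ depends on the block length, so the results do not cover a channel that stays constant forever.

## Appendix A: Proof of Lemma 1

Regard $\mathbb C^\nu$ as an affine chart of the projective space $\mathbb P^\nu$, and let
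$$
\sigma(\mathbf w)=\frac{\nu!}{\pi^\nu}(1+\|\mathbf w\|^2)^{-(\nu+1)}
$$
be the Fubini–Study probability density. For a smooth real function $u$, let $\nabla^2u$ be its complex Hessian, defined by
$$
\mathbf v^H\nabla^2u(\mathbf w)\mathbf v=\partial_\zeta\partial_{\bar\zeta}u(\mathbf w+\zeta\mathbf v)\big|_{\zeta=0}.
$$

We use Yau's theorem [14]. *If $\omega$ is a Kähler form on a compact connected complex manifold of dimension $\nu$, and $F$ is a smooth real function with $\int e^F\omega^\nu=\int\omega^\nu$, then there is a smooth real $\varphi$ with $\omega+i\partial\bar\partial\varphi>0$ and $(\omega+i\partial\bar\partial\varphi)^\nu=e^F\omega^\nu$.*

Fix a real $F\in C^\infty(\mathbb P^\nu)$ with $\int e^F\sigma=1$. Apply the theorem with $\omega=i\partial\bar\partial\log(1+\|\mathbf w\|^2)$, and put $u=\log(1+\|\mathbf w\|^2)+\varphi$. Then
$$
\nabla^2u\succ0,\qquad\det\nabla^2u=\frac{\pi^\nu}{\nu!}e^F\sigma.\tag{12}
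$$
Moreover, for every $\mathbf w$ and every $\mathbf v\ne0$,
$$
\int_{\mathbb C}\mathbf v^H\nabla^2u(\mathbf w+\zeta\mathbf v)\,\mathbf v\;dA(\zeta)=\pi,\tag{13}
$$
where $dA$ is area measure. Indeed, $\varphi$ is smooth on the projective closure of the line, so it contributes zero by Stokes' theorem. The other part of $u$ restricts to $\log(a+b|\zeta-\zeta_0|^2)$ with $a,b>0$, and contributes $\pi$.

Now let $\mathbf w=(\mathbf g,\mathbf y)$, $\boldsymbol\xi=(\mathbf g,\mathbf z)$ and $\mathbf J=[\mathbf A_1\mathbf x,\dots,\mathbf A_p\mathbf x]$. Then
$$
\mathbf w=\mathbf L\boldsymbol\xi+\begin{bmatrix}0\\ \mathbf b(\mathbf x)\end{bmatrix},\qquad\mathbf L=\begin{bmatrix}\mathbf I_p&0\\ \mathbf J&\mathbf I_m\end{bmatrix}.
$$
Let $\mathbf l_j\ne0$ be column $j$ of $\mathbf L$. Condition on $\mathbf x$ and on all entries of $\boldsymbol\xi$ except $\xi_j$. Then $\mathbf w$ equals a fixed vector plus $\xi_j\mathbf l_j$, and $\xi_j$ has density at most $\kappa/\pi$. By (13) and positivity,
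$$
\mathbb E\big[\mathbf l_j^H\nabla^2u(\mathbf w)\mathbf l_j\big]\le\kappa.
$$
Sum over $j$ and put $\mathbf M=\mathbb E[\mathbf L\mathbf L^H\mid\mathbf w]$. We get $\mathbb E\operatorname{tr}(\nabla^2u(\mathbf w)\mathbf M)\le\kappa\nu$.

With $\bar{\mathbf J}=\mathbb E[\mathbf J\mid\mathbf w]$, the Schur complement formula gives
$$
\det\mathbf M=\det\big(\mathbf I_m+\mathbb E[\mathbf J\mathbf J^H\mid\mathbf w]-\bar{\mathbf J}\bar{\mathbf J}^H\big)=\det\Big(\mathbf I_m+\sum_j\mathbf A_j\operatorname{Cov}(\mathbf x\mid\mathbf w)\mathbf A_j^H\Big).\tag{14}
$$
The eigenvalues $\lambda$ of $\nabla^2u(\mathbf w)\mathbf M$ are positive and satisfy $\log\lambda\le\lambda/\kappa-1+\log\kappa$. Therefore
$$
\mathbb E\log\det\nabla^2u(\mathbf w)+\mathbb E\log\det\mathbf M\le\nu\log\kappa.
$$
Both expectations are finite, because $\mathbb E\|\mathbf w\|^2<\infty$ and $\mathbf x$ takes finitely many values. By (12),
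$$
\mathbb E\log\det\mathbf M-\log\frac{\nu!\,\kappa^\nu}{\pi^\nu}\le-\mathbb E\log\sigma(\mathbf w)-\mathbb EF(\mathbf w).\tag{15}
$$

It remains to optimize over $F$. The Donsker–Varadhan formula [22, Lemma 1.4.3] states that, on a compact metric space,
$$
D(\mu\|\sigma)=\sup_{F\text{ continuous}}\Big\{\int F\,d\mu-\log\int e^F\,d\sigma\Big\}.
$$
On $\mathbb P^\nu$, smooth functions are uniformly dense in the continuous ones, and adding a constant normalizes $F$. So the supremum of $\mathbb EF(\mathbf w)$ over our functions $F$ is the relative entropy $-h(\mathbf w)-\mathbb E\log\sigma(\mathbf w)$. The infimum of the right side of (15) is thus $h(\mathbf w)$. Together with (14), this proves the lemma. ∎

## Appendix B: Proof of Lemma 2

In this appendix, $O(1)$ may depend on $\mathbf H$ and the dimensions, but not on $\mathbf S_0$. Put $\rho=1+\operatorname{tr}\mathbf S_0$.

**A polynomial change of basis:** We first construct a $U\times U$ polynomial matrix $\mathbf C(z)$ with columns $\mathbf c_u(z)$, and integers $\mu_u\ge0$, such that:

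- $\det\mathbf C(z)$ is a power of $z$;
- $\deg\mathbf c_u\le\mu_u$ and $\sum_u\mu_u\le N\Delta$;
- all exponents in $\mathbf H(z)\mathbf c_u(z)$ lie in $\{\tau,\dots,\tau+L_{\rm I}-1+\mu_u\}$.

The construction is the order-basis algorithm of Beckermann and Labahn [23], applied at both $0$ and $\infty$. Write $\mathbf H(z)=\sum_\ell\mathbf H_\ell z^\ell$, and homogenize it as $\sum_\ell\mathbf H_\ell s^\ell t^{L-1-\ell}$. We keep each $\mathbf c_u$ homogeneous of degree $\mu_u$, starting from $\mathbf C=\mathbf I_U$.

Suppose that row $a$ of $\mathbf H\mathbf C$ is divisible by $s^it^j$. Let $\lambda_u$ be the value at $(s,t)=(0,1)$ of entry $u$ of the quotient. If all $\lambda_u$ vanish, the row is divisible by $s^{i+1}t^j$.

Otherwise choose, among the indices with $\lambda_u\ne0$, an index $u_0$ of least degree. For each other such $u$, subtract $(\lambda_u/\lambda_{u_0})t^{\mu_u-\mu_{u_0}}\mathbf c_{u_0}$ from $\mathbf c_u$. Then multiply $\mathbf c_{u_0}$ by $s$. Row $a$ is now divisible by $s^{i+1}t^j$, and all earlier divisibilities are preserved. The determinant has been multiplied by $s$, and $\sum_u\mu_u$ has grown by one.

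The same step works with $s$ and $t$ exchanged. After $N\Delta$ steps, every row is divisible by $s^\tau t^{\Delta-\tau}$. Setting $(s,t)=(z,1)$ gives the required matrix.

**A convex sequence:** For $j\ge1$, let
$$
\boldsymbol\Omega_j=\sum_{\ell=\tau}^{\tau+j-1}\mathbf D^{-\ell}\mathbf Q_0^{-1}\mathbf D^\ell,\qquad a_j=-\log\det\boldsymbol\Omega_j.
$$
Then $a_1=\log\det\mathbf Q_0$, the sequence is nonincreasing, and $a_j\ge-T'\log j$ because $\mathbf Q_0\succeq\mathbf I$.

The sequence is also convex. For $j\ge2$, apply (2) with $\mathbf Y$ and $\mathbf Z$ the two end terms of $\boldsymbol\Omega_{j+1}$, and $\mathbf X$ the sum of the other terms. Conjugation by $\mathbf D$ preserves determinants, so $a_{j-1}+a_{j+1}\ge2a_j$.

Put $\alpha=a_{L_{\rm I}}-a_{L_{\rm I}+1}$ and $\beta=a_{L_{\rm I}}+T'\log(L_{\rm I}+N\Delta+1)$. These properties give
$$
0\le\alpha\le\beta,\qquad a_{L_{\rm I}}-a_{L_{\rm I}+\mu_u}\le\min\{\beta,\mu_u\alpha\},\qquad a_1\ge\beta+(L_{\rm I}-1)\alpha-O(1).\tag{16}
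$$

**First bound on $f$:** The matrix $\mathbf I_N\otimes\mathbf Q_0+\mathbf H(\mathbf D)(\mathbf I_U\otimes\mathbf S_0)\mathbf H(\mathbf D)^H$ has norm at most a constant times $\rho$. So $f\le NT'\log\rho-Na_1+O(1)$, and (16) gives
$$
\frac fN+\beta+(L_{\rm I}-1)\alpha\le T'\log\rho+O(1).\tag{17}
$$

**Second bound on $f$:** For $\ell\in\mathcal I$ we have $\mathbf D^\ell\mathbf S_0\mathbf D^{-\ell}\preceq\mathbf Q_0$. Equivalently, $\mathbf S_0^{1/2}\mathbf D^{-\ell}\mathbf Q_0^{-1}\mathbf D^\ell\mathbf S_0^{1/2}\preceq\mathbf I$. Summing over $\ell$ shows that $\mathbf S_0\preceq L_{\rm I}\boldsymbol\Omega_{L_{\rm I}}^{-1}$. Using $\det(\mathbf I+\mathbf X\mathbf Y)=\det(\mathbf I+\mathbf Y\mathbf X)$, we obtain
$$
f\le Ua_{L_{\rm I}}+\log\det\boldsymbol\Psi+O(1),\qquad
\boldsymbol\Psi=\mathbf I_U\otimes\boldsymbol\Omega_{L_{\rm I}}+\mathbf H(\mathbf D)^H(\mathbf I_N\otimes\mathbf Q_0^{-1})\mathbf H(\mathbf D).
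$$
Diagonalizing $\mathbf D$ gives $|\det\mathbf C(\mathbf D)|=\prod_{z^{T'}=1}|\det\mathbf C(z)|=1$. Fischer's inequality, applied to $\mathbf C(\mathbf D)^H\boldsymbol\Psi\mathbf C(\mathbf D)$, therefore yields
$$
\log\det\boldsymbol\Psi\le\sum_u\log\det\big(\mathbf c_u(\mathbf D)^H\boldsymbol\Psi\,\mathbf c_u(\mathbf D)\big).
$$
The entries of $\mathbf c_u$ involve only the exponents $0,\dots,\mu_u$. Those of $\mathbf H\mathbf c_u$ involve only $\tau,\dots,\tau+L_{\rm I}-1+\mu_u$. By (1), $\mathbf c_u(\mathbf D)^H\boldsymbol\Psi\,\mathbf c_u(\mathbf D)$ is at most a constant times $\boldsymbol\Omega_{L_{\rm I}+\mu_u}$. With (16), this gives
$$
f\le\sum_u\big(a_{L_{\rm I}}-a_{L_{\rm I}+\mu_u}\big)+O(1)\le\sum_u\min\{\beta,\mu_u\alpha\}+O(1).\tag{18}
$$

**Combining the bounds:** Let
$$
\gamma=\max_{M\ge1}\frac{\min\{UM,N\Delta\}}{M+L_{\rm I}-1},
$$
so that $d=\gamma/(1+\gamma/N)$. For every real $x\ge1$,
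$$
\sum_u\min\{x,\mu_u\}\le\gamma(x+L_{\rm I}-1).
$$
At an integer $x=M$, this holds because the left side is at most $\min\{UM,N\Delta\}$. Between consecutive integers, both sides are affine.

If $\alpha>0$, take $x=\beta/\alpha$. Then (18) gives
$$
f\le\gamma\big(\beta+(L_{\rm I}-1)\alpha\big)+O(1).
$$
If $\alpha=0$, this inequality is immediate from (18). By (17), $f\le\gamma(T'\log\rho-f/N)+O(1)$. Rearranging gives $f\le dT'\log\rho+O(1)$. ∎
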